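\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}{\theta_{\rm null}}
\newcommand{\vtn}{\vartheta_{\rm null}}
\newcommand{\op}{\operatorname}
\newcommand{\Res}{\op{Res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The quartic term at a vanishing theta-null]{Jacobians with a vanishing theta-null and the quartic term of the theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grushevsky and Salvati Manni~\cite{grsmdiag} that, in every genus $g\ge 3$, the Jacobians with a vanishing theta-null form an irreducible component of the locus of principally polarized abelian varieties having a vanishing theta-null with Hessian of rank at most~3.

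The proof is a tangent space computation at the Jacobian of a smooth curve. It rests on one identity: on the kernel of the Hessian, the quartic term of the theta function is the square of a non-degenerate quadratic form. The same method shows that every component of the locus of products is a component of the locus where the Hessian has rank at most~2.
\end{abstract}

\maketitle

\section*{Introduction}
The weak Schottky problem asks for conditions on a complex principally polarized abelian variety (ppav) that characterize Jacobians up to extra irreducible components. When the theta divisor passes through an even two-torsion point, it is singular there, and a natural condition to try is the rank of the Hessian of the theta function at that point. For Jacobians this rank is at most~3.

Let $\calA_g$ be the moduli space of ppav, let $\calJ_g^\circ\subset\calA_g$ be the locus of Jacobians of smooth curves, and let $\calJ_g$ be its closure. We write $\vtn\subset\calA_g$ for the divisor on which some even theta constant vanishes, and $\vtn^k\subset\vtn$ for the locus on which some even theta function vanishes at the origin with Hessian of rank at most~$k$.

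The equality $\calJ_4\cap\vtn=\vtn^3$, conjectured by H.~Farkas, was proven by Grushevsky and Salvati Manni~\cite{grsmgen4}, and again by Smith and Varley~\cite{smva}. In~\cite{grsmgen4} it was asked whether $\calJ_g\cap\vtn$ remains a component of $\vtn^3$ in higher genus. Agostini and Chua~\cite{agch} showed by degeneration that it does for $g=5$, and the general case was settled in~\cite{grsmdiag}. Our purpose is to give a simpler proof of this last result.

\begin{thm}[{Grushevsky and Salvati Manni \cite[Theorem 4]{grsmdiag}}]\label{thm:main}
Let $g\ge 3$. Then the locus $\calJ_g\cap\vtn$ is one of the irreducible components of~$\vtn^3$.
\end{thm}

The proof in~\cite{grsmdiag} takes place near the products of $g$ elliptic curves. There the rank of the Hessian drops, many theta constants vanish at once, and for large $g$ bigger components of $\vtn^3$ are present. That proof therefore expands $4\times4$ minors to fifth order in the entries of the period matrix, and uses the action of the symplectic group to compare the different characteristics. We work instead at the Jacobian of a smooth curve, where the differentials of the equations suffice. This gives a more precise local statement on the Siegel space~$\HH_g$.

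\begin{thm}\label{thm:smooth}
Let $\tau_0\in\HH_g$ be a period matrix of a smooth curve of genus $g\ge3$, and suppose that the even characteristic $m$ corresponds to a base point free pencil on the curve. Then the analytic subspace of $\HH_g$ defined by the theta constant $\theta_m$ and the $4\times 4$ minors of the Hessian of $\theta_m$ is smooth of dimension $3g-4$ at~$\tau_0$. In particular it is reduced there.
\end{thm}

The argument has two steps. By the heat equation, the differentials of the rank conditions are second derivatives of the quartic term $F$ of the theta function, taken along the kernel $N$ of the Hessian. By Riemann's parametrization of the theta divisor, $F|_N=q^2$ for a non-degenerate quadratic form~$q$. The second derivatives of $q^2$ are linearly independent, and the theorem follows.

The method also applies in rank two. The case $g_1=1$ of the following result is~\cite[Theorem 3]{grsmdiag}.

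\begin{thm}\label{thm:products}
Let $g=g_1+g_2$ with $g_1,g_2\ge1$. Then the locus of products $\calA_{g_1}\times\calA_{g_2}$ is an irreducible component of~$\vtn^2$.
\end{thm}

\begin{rem}
The use of the heat equation to view conormal vectors as quadrics is due to Andreotti and Mayer~\cite{anma}. The closest precedent for the identity $F|_N=q^2$ is the observation of McCrory, Shifrin and Varley~\cite{msv} that the cubic term of an \emph{odd} theta function of a general Jacobian restricts to a Fermat cubic on the kernel of the linear term. In genus~4, where $N$ is a line, our identity says that $F|_N\ne0$, which is contained in the local normal form of Smith and Varley~\cite{smva}. As in~\cite{agch} and~\cite{grsmdiag}, the irreducibility of $\calJ_g\cap\vtn$ comes from the work of Teixidor i Bigas~\cite{teixidor88}.

No result of~\cite{grsmdiag} is used below. We do not reprove its results on the hyperelliptic locus, on the vanishing of theta gradients, or on the remaining components of $\vtn^3$ near products of elliptic curves.
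\end{rem}

Section~\ref{sec:notat} lists the known results that we use. In Section~\ref{sec:expand} we compute the quartic term. Theorems~\ref{thm:smooth} and~\ref{thm:main} are deduced in Section~\ref{sec:three}. Section~\ref{sec:two}, which is not needed for them, contains the proof of Theorem~\ref{thm:products}.

\section{Notation: theta functions and theta characteristics}\label{sec:notat}
Let $p:\HH_g\to\calA_g$ be the quotient by $\op{Sp}(2g,\ZZ)$. Locally it is a quotient by a finite group, so it preserves local dimensions. For a characteristic $m\in\ZZ_2^{2g}$, the theta function $\theta_m(\tau,z)$ on $\HH_g\times\CC^g$ is even or odd in~$z$, according to the parity of~$m$. This function and all its $z$-derivatives solve the heat equation
\begin{equation}\label{eq:heat}
 \frac{\partial^2h}{\partial z_a\partial z_b}=2\pi i\,(1+\delta_{ab})\frac{\partial h}{\partial\tau_{ab}}\,.
\end{equation}
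For $m$ even, let $\tn^k[m]\subset\HH_g$ be the analytic subspace defined by $\theta_m(\tau,0)$ and the minors of size $k+1$ of the Hessian
$$
 H(\tau):=\bigl(\partial_{z_a}\partial_{z_b}\theta_m(\tau,0)\bigr)_{1\le a,b\le g}\,.
$$
The closed subvariety $\vtn^k\subset\calA_g$ is defined by $p^{-1}(\vtn^k)=\bigcup_{m\ {\rm even}}\tn^k[m]$.

Now let $\tau_0$ be a period matrix of a smooth curve $C$. We identify $\CC^g$ with $H^0(K_C)^*$, so that holomorphic differentials are linear forms on~$\CC^g$.

\begin{prop}[{Riemann, Kempf; see \cite{kempf}, \cite[Ch.~VI]{acgh}}]\label{prop:riemann}
There is a parity preserving bijection between characteristics $m$ and line bundles $L$ with $L^2\cong K_C$, such that $\theta_m(\tau_0,\cdot)$ vanishes exactly on the classes $\calO(D)\otimes L^{-1}$ with $D$ effective of degree $g-1$. If $H^0(L)\ne0$ has basis $s_0,\dots,s_r$, the lowest order term of $\theta_m(\tau_0,z)$ at $z=0$ is a non-zero multiple of the determinant of the matrix of linear forms~$(s_as_b)$.
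\end{prop}

We call $L$ a \emph{base point free pencil} if $h^0(L)=2$ and the sections of $L$ have no common zero. Let $\calM_g^1\subset\calM_g$ be the locus of curves with an effective even theta characteristic. By Proposition~\ref{prop:riemann}, its image under the Torelli map is $\calJ_g^\circ\cap\vtn$.

\begin{prop}[{Teixidor i Bigas \cite[Theorem 2.4]{teixidor88}, \cite[Theorem 2.16]{teixidor87}}]\label{prop:teixidor}
Let $g\ge3$.
\begin{enumerate}
\item The locus $\calM_g^1$ is an irreducible divisor in $\calM_g$.
\item On a general curve in $\calM_g^1$, every effective even theta characteristic is a base point free pencil.
\end{enumerate}
\end{prop}

For completeness, a short derivation of (2) from (1) is given in Remark~\ref{rem:bpf}.

\section{Expansions of theta functions along the Abel map}\label{sec:expand}
Keep the above notation, and suppose that the theta characteristic corresponding to $m$ is $L=\calO(P_1+\dots+P_{g-1})$, with the points $P_j$ distinct. Choose a local coordinate $w_j$ centered at each~$P_j$. For small $t\in\CC^{g-1}$, define $z(t)\in\CC^g$ and its linear part $\lambda(t)$ by
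$$
 \omega(z(t))=\sum_j\int_{w_j=0}^{w_j=t_j}\omega,\qquad
 \omega(\lambda(t))=\sum_j t_j\,\frac{\omega}{dw_j}(P_j)\qquad\text{for }\omega\in H^0(K_C)\,.
$$
The point $z(t)$ represents $\calO(D)\otimes L^{-1}$, where $D$ is the sum of the points $w_j=t_j$. Thus Proposition~\ref{prop:riemann} gives
\begin{equation}\label{eq:vanish}
 \theta_m(\tau_0,z(t))=0\quad\text{for all small }t\,.
\end{equation}
Moreover, by the definition of $\lambda$,
\begin{equation}\label{eq:image}
 \lambda(\CC^{g-1})\ \text{ is the annihilator of }\ H^0(K_C-P_1-\dots-P_{g-1})\,.
\end{equation}

\begin{prop}\label{prop:square}
Suppose that $m$ corresponds to a base point free pencil~$L$, and write
$$
 \theta_m(\tau_0,z)=Q(z)+F(z)+O(|z|^6)
$$
with $Q$ quadratic and $F$ quartic. Then $Q$ has rank $3$, and the restriction of $F$ to $N:=\ker Q$ is the square of a non-degenerate quadratic form on~$N$.
\end{prop}
\begin{proof}
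By Bertini's theorem there is a basis $s_0,s_1$ of $H^0(L)$ such that $s_1$ has distinct zeros $P_1,\dots,P_{g-1}$. The section $s_0$ does not vanish at these points, so we can use $f:=s_1/s_0$ as the local coordinate $w_j$ at every one of them. The three differentials
$$
 x_0:=s_0^2,\qquad x_1:=s_0s_1=fx_0,\qquad x_2:=s_1^2=f^2x_0
$$
are linearly independent. By Proposition~\ref{prop:riemann}, after multiplying $\theta_m$ by a non-zero constant we have $Q=x_0x_2-x_1^2$. So $Q$ has rank~3, and $N=\{x_0=x_1=x_2=0\}$.

Near $P_j$ we have $x_0=(c_j+O(f))\,df$ with $c_j\ne0$. Integrating gives
$$
 x_n(z(t))=\frac1{n+1}\sum_j c_jt_j^{n+1}+O(|t|^{n+2})\qquad(n=0,1,2)\,.
$$
Restrict $t$ to the hyperplane $W:=\{\sum c_jt_j=0\}=\ker(x_0\circ\lambda)$. Then $x_0(z(t))\,x_2(z(t))=O(|t|^5)$, so the part of degree four of~\eqref{eq:vanish} reads
\begin{equation}\label{eq:square}
 F(\lambda(t))=q(t)^2\quad\text{for }t\in W,\qquad\text{where }\ q(t):=\tfrac12\sum_j c_jt_j^2\,.
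\end{equation}

The differentials vanishing at all $P_j$ form the space $s_1H^0(L)=\langle x_1,x_2\rangle$. By~\eqref{eq:image}, the image of $\lambda$ is $\{x_1=x_2=0\}$, and so its kernel is a line. This line is spanned by $e:=(1,\dots,1)$, because $\omega(\lambda(e))=\sum_j\Res_{P_j}(\omega/f)=0$ for every $\omega\in H^0(K_C)$. Hence $e\in W$, and $\lambda$ induces an isomorphism $W/\CC e\cong N$.

Finally, $q$ is non-degenerate on $\CC^{g-1}$ since all $c_j\ne0$, and $W=e^\perp$ with respect to~$q$. The kernel of $q|_W$ is therefore $W\cap W^\perp=\CC e$. So $q$ descends to a non-degenerate form on $N$, whose square is $F|_N$ by~\eqref{eq:square}.
\end{proof}

\section{The Hessian rank locus $\vtn^3$}\label{sec:three}
\subsection{Local equations}
We identify the cotangent space to $\HH_g$ at a point $\tau_0$ with the space of quadratic forms on $\CC^g$, by sending $d\tau_{ab}$ to $2\pi i\,z_az_b$ for $a\le b$. If $h$ solves~\eqref{eq:heat}, then the differential of $h(\tau,0)$ at $\tau_0$ is identified with the quadratic Taylor term of $h(\tau_0,z)$.

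\begin{lm}\label{lm:equations}
Let $m$ be even, and let $\tau_0\in\HH_g$ be any point at which $\theta_m(\tau_0,z)=Q(z)+F(z)+O(|z|^6)$, with $Q$ quadratic of rank $k$ and $F$ quartic. Let $u_1,\dots,u_{g-k}$ be a basis of $N=\ker Q$. Then near $\tau_0$ the ideal of $\tn^k[m]$ is generated by $\theta_m(\tau,0)$ and by functions $E_{ab}$, $1\le a\le b\le g-k$, whose differentials at $\tau_0$ are
$$
 d\theta_m=Q,\qquad dE_{ab}=\partial_{u_a}\partial_{u_b}F\,.
$$
\end{lm}
\begin{proof}
In a basis of $\CC^g$ ending with $u_1,\dots,u_{g-k}$, write
$$
 H=\begin{pmatrix}A&B\\ B^t&D\end{pmatrix},\qquad E:=D-B^tA^{-1}B\,.
$$
Here the $k\times k$ block $A$ is invertible near $\tau_0$, while $B$ and $D$ vanish at~$\tau_0$. Row and column operations turn $H$ into $\op{diag}(A,E)$, so the minors of size $k+1$ generate the same ideal as the entries $E_{ab}$ of the symmetric matrix~$E$. Since $B^tA^{-1}B$ vanishes to second order, $dE_{ab}$ is the differential of $D_{ab}=\partial_{u_a}\partial_{u_b}\theta_m(\tau,0)$. It remains to note that $\theta_m$ and $\partial_{u_a}\partial_{u_b}\theta_m$ solve~\eqref{eq:heat}, and have quadratic terms $Q$ and $\partial_{u_a}\partial_{u_b}F$.
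\end{proof}

\subsection{The Jacobian component}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Proposition~\ref{prop:square}, $Q$ has rank~3, and $N$ has a basis $u_1,\dots,u_n$, where $n=g-3$, with dual coordinates $y_a$ such that $F|_N=q^2$ for $q=\sum y_a^2$. Then
$$
 (\partial_{u_a}\partial_{u_b}F)|_N=8y_ay_b+4\delta_{ab}\,q\qquad(1\le a\le b\le n)\,.
$$
The forms with $a=b$ add up to $(8+4n)q$. So the span of these $\binom{n+1}2$ forms contains $q$, and then every monomial $y_ay_b$. They are thus a basis of the space of quadratic forms on~$N$. As $Q\ne0$ and $Q|_N=0$, the differentials in Lemma~\ref{lm:equations} are linearly independent. Hence $\tn^3[m]$ is smooth at $\tau_0$, of dimension
\[
 \binom{g+1}2-1-\binom{g-2}2=3g-4\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X:=\calJ_g\cap\vtn$. Since $\vtn$ is the zero set of a modular form, every component of $X$ has dimension at least $3g-4$. The boundary $\calJ_g\setminus\calJ_g^\circ$ consists of products of Jacobians~\cite{hoyt}, so its dimension is at most $3g-5$. Thus $X$ is the closure of $\calJ_g^\circ\cap\vtn$. By Proposition~\ref{prop:teixidor}(1) and Torelli's theorem, it is irreducible of dimension $3g-4$.

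Let $p(\tau_0)$ be a general point of~$X$. By Proposition~\ref{prop:teixidor}(2), every even $m$ with $\theta_m(\tau_0,0)=0$ corresponds to a base point free pencil. For each such $m$ the Hessian has rank~3 by Proposition~\ref{prop:square}, so $X\subset\vtn^3$. By Theorem~\ref{thm:smooth}, every $\tn^3[m]$ passing through $\tau_0$ has dimension $3g-4$ there. Therefore $\vtn^3$ has dimension $3g-4$ at $p(\tau_0)$, and any irreducible component of $\vtn^3$ containing $X$ is equal to~$X$.
\end{proof}

\begin{rem}\label{rem:bpf}
Here is a proof of Proposition~\ref{prop:teixidor}(2), by the infinitesimal method of~\cite{teixidor87}. If an effective even theta characteristic $L$ is not a base point free pencil, then $h^0(L(-P))\ge2$ for some $P\in C$. Hence $h^0(L(P))\ge3$ by Riemann--Roch, and there is a non-zero $s\in H^0(L(-2P))$. Such triples $(C,L,P)$ are covered by finitely many families with smooth base on which $h^0(L(P))$ is constant, so that every $\sigma\in H^0(L(P))$ extends to nearby fibers.

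A tangent vector to such a base reglues a disc around $P$ by a meromorphic vector field $v(w)\partial_w$, and reglues $L=K_C^{1/2}$ by the Lie derivative. Write $\sigma=a(w)\sqrt{dw}$ and $s=b(w)\sqrt{dw}$. Since $\sigma$ extends, $(va'+\frac12v'a)\sqrt{dw}$ is the difference of a section of $L$ on $C\setminus\{P\}$ and a local section of~$L(P)$. After multiplication by $s$, both of these have zero residue at $P$. Thus
$$
 0=\Res_P\,(va'+\tfrac12v'a)\,b\,dw=\tfrac12\Res_P\,v\,(a'b-ab')\,dw\,.
$$
So the Kodaira--Spencer class is annihilated by all the holomorphic quadratic differentials $(a'b-ab')\,dw^2=s^2\,d(\sigma/s)$. These form a space of dimension $h^0(L(P))-1\ge2$. The curves in question therefore have codimension at least 2 in $\calM_g$, and are not dense in the divisor~$\calM_g^1$.
\end{rem}

\section{The Hessian rank locus $\vtn^2$}\label{sec:two}
On a general curve of genus $g\ge1$ no even theta characteristic is effective. Every odd one has a single section up to scale, and this section has $g-1$ distinct zeros, see~\cite[\S2.3]{msv}. The odd counterpart of Proposition~\ref{prop:square} is the following.

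\begin{lm}[{McCrory, Shifrin and Varley \cite[\S2.3]{msv}}]\label{lm:fermat}
Let $\tau_0$ be a period matrix of a general curve of genus $g\ge1$, and let $m$ be odd. In suitable linear coordinates $x_0,\dots,x_{g-1}$ on $\CC^g$ we have $\theta_m(\tau_0,x)=x_0+G(x)+O(|x|^5)$, where $G$ is a cubic form with $G\equiv x_1^3+\dots+x_{g-1}^3\pmod{x_0}$.
\end{lm}
\begin{proof}
By Proposition~\ref{prop:riemann}, the linear term $x_0$ is a differential with double zeros at distinct points $P_1,\dots,P_{g-1}$. Choose the local coordinates so that $x_0=-d(w_j^3)$ near~$P_j$. By~\eqref{eq:image}, $\lambda$ is an isomorphism onto $\{x_0=0\}$, and the part of degree three of~\eqref{eq:vanish} reads $G(\lambda(t))=\sum t_j^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
On $\HH_{g_1}\times\HH_{g_2}$ we have $\theta_m=\theta_{m_1}\theta_{m_2}$ for $m=(m_1,m_2)$. Taking both $m_1$ and $m_2$ odd shows that the irreducible locus $\calA_{g_1}\times\calA_{g_2}$ lies in~$\vtn^2$.

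Let $\tau_0=\op{diag}(\tau_1,\tau_2)$, where $\tau_1,\tau_2$ are period matrices of general curves, and let $Z\subset\HH_g$ be the set of matrices with diagonal blocks $\tau_1,\tau_2$. The codimension of $Z$ equals $\dim(\calA_{g_1}\times\calA_{g_2})$. It therefore suffices to show that $\tau_0$ is an isolated point of $Z\cap\tn^2[m]$, for each even $m$ with $\theta_m(\tau_0,0)=0$.

For such $m$ both $m_1$ and $m_2$ are odd. Take coordinates $x_a$, $y_b$ and cubics $G_1(x)$, $G_2(y)$ as in Lemma~\ref{lm:fermat} on the two factors, so that
$$
 Q=x_0y_0,\qquad F=y_0G_1+x_0G_2,\qquad N=\{x_0=y_0=0\}\,.
$$
By~\eqref{eq:heat} there are linear coordinates $T_{ab}$ on $Z$, with $0\le a<g_1$ and $0\le b<g_2$, centered at $\tau_0$ and such that $\partial_{T_{ab}}\theta_m=\partial_{x_a}\partial_{y_b}\theta_m$. The covector $x_ay_b$ restricts to $dT_{ab}$ on~$Z$. For $a,b\ge1$ we have $\partial_{x_a}^2F\equiv6x_ay_0$ and $\partial_{y_b}^2F\equiv6x_0y_b$ modulo~$Q$. So by Lemma~\ref{lm:equations}, every Zariski tangent vector $S=(S_{ab})$ to $Z\cap\tn^2[m]$ at $\tau_0$ satisfies
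$$
 S_{ab}=0\quad\text{whenever }a=0\text{ or }b=0\,.
$$
If $g_1=1$ or $g_2=1$ this means $S=0$, and we are done.

In general, if $\tau_0$ is not isolated, let $S\ne0$ be the leading coefficient of a holomorphic arc in $Z\cap\tn^2[m]$ through~$\tau_0$. It is a Zariski tangent vector. Fix $a,b\ge1$, and consider the entry of the matrix $E$ of Lemma~\ref{lm:equations} in the row of $x_a$ and the column of~$y_b$. Its differential at $\tau_0$ is $\partial_{x_a}\partial_{y_b}F=0$. Since this entry vanishes along the arc, its quadratic term $R_{ab}(T)$ vanishes at~$S$.

We compute $R_{ab}(S)$ on the line $T=\ep S$. Put $\Delta:=\sum_{c,d\ge1}S_{cd}\,\partial_{x_c}\partial_{y_d}$, and let $F_6$ be the sextic term of $\theta_m(\tau_0,z)$. The operator $\Delta$ kills all functions $x_0\phi(y)$ and $y_0\phi(x)$, so it kills $F$ and $F_6-G_1G_2$. By the heat equation, the quadratic term in $z$ of $\theta_m$ on this line is
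$$
 Q+\ep\,\Delta F+\tfrac12\ep^2\Delta^2F_6+O(\ep^3)=x_0y_0+\tfrac12\ep^2\Delta^2(G_1G_2)+O(\ep^3)\,.
$$
In particular $B=O(\ep^2)$ and $E=D+O(\ep^4)$, in the notation of the proof of Lemma~\ref{lm:equations}. Hence
$$
 0=R_{ab}(S)=\tfrac12\,\partial_{x_a}\partial_{y_b}\Delta^2(G_1G_2)=18\,S_{ab}^2\,.
$$
Thus $S=0$, a contradiction.
\end{proof}

\begin{thebibliography}{ACGH85}

\bibitem[AC21]{agch}
D.~Agostini and L.~Chua.
\newblock On the {S}chottky problem for genus-five {J}acobians with a vanishing theta-null.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 22(1):333--350, 2021.

\bibitem[ACGH85]{acgh}
E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris.
\newblock {\em Geometry of algebraic curves. {V}ol. {I}}, volume 267 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, New York, 1985.

\bibitem[AM67]{anma}
A.~Andreotti and A.~Mayer.
\newblock On period relations for abelian integrals on algebraic curves.
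\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 21:189--238, 1967.

\bibitem[GSM08]{grsmgen4}
S.~Grushevsky and R.~Salvati~Manni.
\newblock Jacobians with a vanishing theta-null in genus 4.
\newblock {\em Israel J. Math.}, 164:303--315, 2008.

\bibitem[GSM23]{grsmdiag}
S.~Grushevsky and R.~Salvati~Manni.
\newblock Moduli of abelian varieties near the locus of products of elliptic curves.
\newblock arXiv:2307.05238, 2023.

\bibitem[Hoy63]{hoyt}
W.~Hoyt.
\newblock On products and algebraic families of {J}acobian varieties.
\newblock {\em Ann. of Math. (2)}, 77:415--423, 1963.

\bibitem[Kem73]{kempf}
G.~Kempf.
\newblock On the geometry of a theorem of {R}iemann.
\newblock {\em Ann. of Math. (2)}, 98:178--185, 1973.

\bibitem[MSV95]{msv}
C.~McCrory, T.~Shifrin, and R.~Varley.
\newblock Siegel modular forms generated by invariants of cubic hypersurfaces.
\newblock {\em J. Algebraic Geom.}, 4:527--556, 1995. arXiv:alg-geom/9403005.

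\bibitem[SV12]{smva}
R.~Smith and R.~Varley.
\newblock Deformations of isolated even double points of corank one.
\newblock {\em Proc. Amer. Math. Soc.}, 140(12):4085--4096, 2012.

\bibitem[TiB87]{teixidor87}
M.~Teixidor~i Bigas.
\newblock Half-canonical series on algebraic curves.
\newblock {\em Trans. Amer. Math. Soc.}, 302(1):99--115, 1987.

\bibitem[TiB88]{teixidor88}
M.~Teixidor~i Bigas.
\newblock The divisor of curves with a vanishing theta-null.
\newblock {\em Compositio Math.}, 66(1):15--22, 1988.

\end{thebibliography}

\end{document}
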